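# Mean curvature, stability, and the limit sets of complete minimal immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the boundary of a $C^2$ domain in $\mathbb R^3$ has mean curvature $H\ge0$ at every limit point of a complete, properly immersed minimal surface. This answers a question of Alarcón, Drinovec Drnovšek, Forstnerič and López. No assumption is made on topology or boundary continuity, and the result extends to all dimensions and codimensions. For conformal immersions that are continuous up to the boundary, the limit set lies in the closure of $\{H>0\}$, which is optimal. Finally, a simply connected minimal piece of the boundary contains the limit set of a bounded complete proper minimal disc if and only if it is unstable.

## 1. Introduction

The *limit set* $L(X)$ of an immersion $X:M\to N$ consists of the limits of sequences $X(q_j)$ with $q_j$ divergent in $M$. Requiring $q_j\in E\subset M$ defines $L(X,E)$. An *end* is a component $E$ of the complement of a compact set such that $\overline E$ is noncompact. It is *bounded* if $X(E)$ is bounded. If $X$ is a proper map into a domain $G$, then $L(X)\subset\partial G$.

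For a $C^2$ domain $G\subset N^n$, let $\kappa_1\ge\dots\ge\kappa_{n-1}$ be the principal curvatures of $\partial G$ with respect to the inner normal, so that they are positive for a Euclidean ball. Put
$$H_k=\kappa_1+\dots+\kappa_k,\qquad H=H_{n-1}.$$
Mean curvature vectors $\vec H$ are also unnormalized traces. A two-sided minimal hypersurface $S$, not necessarily complete, is *stable* if $\int_S(|\nabla\phi|^2-|A|^2\phi^2)\ge0$ for all $\phi\in C_c^\infty(S)$. We write $\mathbb D$ for the open unit disc and $\mathbb T=\partial\mathbb D$.

### Previous results

Let $G\subset\mathbb R^3$ be a $C^2$ domain. Let $X:\mathbb D\to G$ be a complete proper conformal minimal immersion that extends continuously to $\overline{\mathbb D}$. Alarcón and Nadirashvili [AN, Theorem 4] proved that $X(\mathbb T)$ contains no point near which *both* principal curvatures are nonpositive.

In the other direction, Alarcón, Drinovec Drnovšek, Forstnerič and López proved the following [ADFL2, Theorem 1.9, and Corollary 1.10 with its proof].

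> **(E)** If $p\in\partial G$ and $H(p)>0$, then such discs $X$ exist with $X(\mathbb T)$ in any prescribed neighbourhood of $p$.

Theorem 1 of [AN] is worded as saying that the second fundamental form is nonnegative along $X(\mathbb T)$. Applying (E) at a saddle point with $H>0$ shows that this wording is too strong. The result established in [AN] is the exclusion of concave points stated above.

It is observed in [ADFL2, Remark 1.11] that, by the maximum principle, a proper minimal surface cannot lie *entirely* near a point with $H<0$. See [MM] for a related obstruction when $H\le0$. Whether $H\ge0$ at *every* point of $X(\mathbb T)$ is posed as an open question in [ADFL2, Problem 1.12]. I know of no previous solution.

For flat boundaries, Martín, Meeks and Nadirashvili showed that the limit set of a bounded annular end of a complete minimal surface cannot lie in a plane [MMN, proof of Theorem 1]. Theorem 2 of [AN] excludes continuous complete proper discs in polyhedra. Both proofs use Bourgain's theorem on radial variation.

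### New results

**Theorem 1.** *Let $G$ be a $C^2$ domain in a Riemannian manifold $N^n$. Let $X:M^k\to G$, $1\le k<n$, be a complete proper immersion with $|\vec H|\le\Lambda$. Then*
$$H_k(p)\ge-\Lambda\qquad\text{for every }p\in L(X).$$
*In particular, $H\ge0$ on the limit set of every complete proper minimal hypersurface in $G$.*

This solves [ADFL2, Problem 1.12], without its hypotheses on topology and continuity. Continuity, even at a single boundary point, gives more.

**Theorem 2.** *Let $G\subset\mathbb R^3$ be a $C^2$ domain, and let $\Gamma_+$ be the closure of $\{p\in\partial G:H(p)>0\}$. Let $M$ be the interior of a Riemann surface with boundary, and let $X:M\to\mathbb R^3$ be a complete conformal minimal immersion.*

*(a) If $X$ maps $M$ properly into $G$ and has a limit $p\in\mathbb R^3$ at a point $\zeta\in\partial M$, then $p\in\Gamma_+$.*

*(b) If $X$ extends continuously to an open arc of $\partial M$, then the image of that arc is not contained in a countable union of embedded minimal surfaces. Properness is not assumed here.*

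Part (a) contains [AN, Theorem 4], and part (b) contains [AN, Theorem 2]. Combining (a) with (E) gives the optimal form of the theorem of Alarcón and Nadirashvili:
$$\overline{\bigcup_X X(\mathbb T)}=\Gamma_+ ,$$
where $X$ runs over all complete proper conformal minimal discs in $G$ that are continuous on $\overline{\mathbb D}$.

Without continuity, the borderline case $H=0$ is governed by stability.

**Theorem 3.** *Let $X:M^k\to\mathbb R^{k+1}$, $k\geq2$, be a complete minimal immersion, and let $E$ be a bounded end of arbitrary topology. Then $L(X,E)$ is not contained in any stable, two-sided, embedded minimal hypersurface.*

**Theorem 4.** *Let $G\subset\mathbb R^3$ be a $C^2$ domain. Let $S\subset\partial G$ be relatively open, connected and simply connected, with $H=0$ on $S$. There is a bounded complete proper conformal minimal immersion $X:\mathbb D\to G$ with $L(X)\subset S$ if and only if $S$ is unstable.*

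For example, each side of a helicoid contains a *bounded* complete proper minimal disc. Equality holds in Theorem 1 on its whole limit set. By Theorem 2, it has a limit at no point of $\mathbb T$.

The quantity $H_2$ in Theorem 1 is also the right one for minimal surfaces in $\mathbb R^n$. If $H_2(p)>0$, apply (E) in the affine $3$-space through $p$ spanned by the normal and the first two principal directions. This gives complete proper discs with limit sets arbitrarily near $p$.

### Methods and notation

Theorems 1–3 play a finite-volume estimate against completeness, a strategy also used in [MMe]. The estimate in Section 3 is in the spirit of mass bounds obtained from strictly plurisubharmonic functions [Ch]; compare also [W]. In Section 4 we divide by a positive supersolution, as is standard in stability theory [FS], and then use a gradient flow in place of Bourgain's theorem. Theorem 4 combines bifurcation from a simple eigenvalue [CR] with the Riemann–Hilbert method of [ADFL1].

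We identify ambient functions with their compositions with $X$. The symbols $D,D^2$ denote the ambient gradient and Hessian, while $\nabla,\Delta$ refer to $M$. Thus
$$\Delta f=\operatorname{tr}_{TM}D^2f+\langle Df,\vec H\rangle. \tag{1}$$

## 2. A lower volume bound

The following is standard; compare [CSZ, Lemma 1], where the argument is credited to Yau.

**Lemma 5.** *Let $X:M^k\to N$ be complete with $|\vec H|\le\Lambda$. Suppose that $q_j$ diverges and $X(q_j)$ converges. Then for every $\delta>0$ the union of the intrinsic balls $B_\delta(q_j)$ has infinite volume.*

*Proof.* We may decrease $\delta$. By completeness, we may pass to a subsequence for which the balls are disjoint.

Put $d=\operatorname{dist}_M(q_j,\cdot)$ and $h=\frac12\operatorname{dist}_N(X(q_j),\cdot)^2$. For small $\delta$ and large $j$, (1) gives
$$|\nabla h|\le d,\qquad \Delta h\ge k-Cd>0\qquad\text{on }B_\delta(q_j),$$
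with $C$ independent of $j$. Let $V(r)=\operatorname{vol}B_r(q_j)$. Integrate $\Delta h$ against the cutoff that is $1$ for $d\le r$, is $0$ for $d\ge r+\epsilon$, and is linear in $d$ in between. Letting $\epsilon\to0$ gives
$$(k-Cr)V(r)\le rV'(r)\qquad\text{for a.e. }r<\delta.$$
The function $\log V$ is nondecreasing, and $V(r)\sim\omega_kr^k$ as $r\to0$. Hence $V(\delta)\ge\omega_k\delta^ke^{-C\delta}$. Summing over $j$ proves the lemma. ∎

## 3. Proof of Theorem 1

Let $p\in\partial G$ satisfy $H_k(p)<-\Lambda$. We show that the preimage of a neighbourhood of $p$ has finite volume.

Near $p$ write $G=\{\rho>0\}$, with $\rho\in C^2$ and $|D\rho(p)|=1$. On $T_p\partial G$ the form $D^2\rho$ has eigenvalues $-\kappa_i$. So every $k$-plane $\Pi\subset T_p\partial G$ satisfies
$$\operatorname{tr}_\Pi D^2\rho\ge-H_k(p)>\Lambda .$$
Consequently $|d\rho|_\Pi|$ is bounded away from zero on the compact set of $k$-planes $\Pi\subset T_pN$ with $\operatorname{tr}_\Pi D^2\rho\le\Lambda$.

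Put $u=\rho+a\rho^2$. At $p$ we have $D^2u=D^2\rho+2a\,d\rho\otimes d\rho$. For large $a$, it follows that $\operatorname{tr}_\Pi D^2u(p)>\Lambda$ for *all* $k$-planes $\Pi$. Choose $c,r>0$ so small that $B=B(p,3r)$ is relatively compact, $G\cap B=\{u>0\}\cap B$, and
$$\operatorname{tr}_\Pi D^2u\ge\Lambda|Du|+2c$$
for all $k$-planes at points of $B$.

Choose smooth functions $\chi,\psi:N\to[0,1]$ such that:

- $\chi$ has compact support in $B$ and equals $1$ on $B(p,2r)$;
- $\psi=0$ on $B(p,r)$ and $\psi=1$ outside $B(p,2r)$.

Fix $\epsilon>0$ so small that $v=u-\epsilon\psi$ satisfies $\operatorname{tr}_\Pi D^2v\ge\Lambda|Dv|+c$ on $B$. By (1),
$$\Delta v\ge c\quad\text{on }X^{-1}(B).$$

For $t>0$, let $\eta_t:\mathbb R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,t]$ and to $1$ on $[2t,\infty)$. The set
$$Z_t=\operatorname{supp}\chi\cap\{u\ge t\}$$
is a compact subset of $G$. Since $X$ is proper and $v\le u$, the function $\chi\,\eta_t(v)$ has compact support in $M$. Therefore
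$$c\int_M\chi\,\eta_t(v)\le\int_M\chi\,\eta_t(v)\Delta v
=-\int_M\chi\,\eta_t'(v)|\nabla v|^2-\int_M\eta_t(v)\langle\nabla\chi,\nabla v\rangle .$$

The first term on the right is nonpositive. Wherever the last integrand is nonzero, we have $\psi=1$ and $v>0$, hence $u>\epsilon$. So the right side is at most $C\operatorname{vol}X^{-1}(Z_\epsilon)$, with $C$ independent of $t$.

On $G\cap B(p,r)$ we have $\chi=1$ and $v=u>0$. Letting $t\to0$, Fatou's lemma gives
$$\operatorname{vol}X^{-1}(B(p,r))\le\frac Cc\operatorname{vol}X^{-1}(Z_\epsilon)<\infty .$$

If $p\in L(X)$, choose a divergent sequence with $X(q_j)\to p$. For large $j$, the balls $B_{r/2}(q_j)$ lie in $X^{-1}(B(p,r))$. This contradicts Lemma 5. ∎

## 4. The borderline estimate

Let $S\subset\mathbb R^{k+1}$ be an embedded $C^2$ hypersurface with unit normal $\nu$, and suppose $H\le0$ with respect to $\nu$. Let $K\subset S$ be compact. Near $K$, write points as $y+\rho\,\nu(y)$ with $y\in S$. The signed distance $\rho$ is $C^2$. Its Hessian annihilates $D\rho$ and has eigenvalues $-\kappa_i(y)/(1-\rho\kappa_i(y))$ on $D\rho^\perp$ [GT, §14.6].

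Call $K$ *admissible* if there are smooth functions $w,f$ near $K$ in $\mathbb R^{k+1}$ such that, at every $y\in K$,
$$w>0,\qquad \operatorname{tr}_{T_yS}D^2w+|A|^2w<0,\qquad df|_{T_yS}\ne0. \tag{2}$$

**Lemma 6.** *Every one-point subset of $S$ is admissible. If $k\ge2$ and $S$ is minimal and stable, then every compact subset of $S$ is admissible.*

*Proof.* For $K=\{p\}$, take $w=1-\beta|x-p|^2$ with $2k\beta>|A|^2(p)$, and take a linear function $f$ that is nonconstant on $T_pS$.

In the second case we may treat the components of $S$ separately. Each is smooth and noncompact. Choose smooth connected domains with $K\subset\Omega\Subset\Omega'\Subset S$. The first Dirichlet eigenvalues of $-\Delta_S-|A|^2$ satisfy $\lambda_1(\Omega)>\lambda_1(\Omega')\ge0$. Let $w$ be a positive first eigenfunction on $\Omega$, extended smoothly off $S$ near $K$. By (1), applied to $S$, it satisfies (2).

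A Morse function on $S$ has finitely many critical points in $\Omega$. A diffeomorphism compactly supported in $\Omega$ moves them all into $\Omega\setminus K$. Extending the resulting function off $S$ gives $f$. ∎

**Proposition 7.** *Every admissible $K$ has an open neighbourhood $W\subset\mathbb R^{k+1}$ with the following property. Let $X:M^k\to\mathbb R^{k+1}$ be a complete minimal immersion, and let $\chi:M\to[0,1]$ be smooth. Suppose that:*

1. *$\int_M|\nabla\chi|^2<\infty$ and $X(\operatorname{supp}\chi)\subset W$;*
2. *$\operatorname{supp}\chi\cap\{|\rho|\ge t\}$ is compact for every $t>0$;*
3. *either $\rho\ge0$ on $\operatorname{supp}\chi$, or $S$ is minimal.*

*Then $\{\chi=1\}$ has finite volume.*

*Proof.* We shrink $W$ finitely many times, depending only on $S,K,w,f$. In particular, we assume that $\rho,w,f$ are bounded in $C^2(W)$ and that $\inf_Ww>0$. Put $\theta=|\nabla\rho|$ on $X^{-1}(W)$.

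**Step 1: a differential inequality.** At a point of $X^{-1}(W)$, choose a unit normal $e$ of $M$ with $\langle e,D\rho\rangle\ge0$. The component of $e$ orthogonal to $D\rho$ has length $\theta$, and $|e-D\rho|\le2\theta$.

The function
$$Q=\sum_i\frac{\kappa_i^2}{1-\rho\kappa_i}$$
is continuous and nonnegative near $K$, and equals $|A|^2$ on $S$. We have $\operatorname{tr}D^2\rho=-H-Q\rho$. Hence
$$\Delta\rho=\operatorname{tr}D^2\rho-D^2\rho(e,e)\ge-Q\rho-C_0\theta^2. \tag{3}$$

By (2) and continuity, there is $c>0$ such that, for small $W$,
$$\operatorname{tr}D^2w-D^2w(D\rho,D\rho)\le-(Q+2c)w .$$
After enlarging $C_0$, this gives
$$\Delta w\le(-Q-2c+C_0\theta)\,w. \tag{4}$$

Put $a=C_0+\frac12$, $u=\rho+a\rho^2$ and $v=u/w$. Shrink $W$ so that
$$2a|\rho|\le1,\qquad 2aQ|\rho|\le c/2,\qquad C_0^2|u|\le2c .$$
Then $u$, $v$ and $\rho$ have the same sign. Where $\rho>0$, (3) gives
$$\Delta u=(1+2a\rho)\Delta\rho+2a\theta^2\ge-(Q+c/2)u+\theta^2 .$$
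Combine this with (4) and the inequality $\theta^2-C_0u\theta\ge-C_0^2u^2/4\ge-cu/2$. On $\{\rho>0\}$ we obtain
$$\operatorname{div}(w^2\nabla v)=w\Delta u-u\Delta w
\ge w\left(\tfrac32cu+\theta^2-C_0u\theta\right)\ge c\,w^2v. \tag{5}$$

**Step 2: finite energy of $\rho$.** For $t>0$ let $v_t=\max(v-t,0)$. By hypothesis 2, $\chi^2v_t$ has compact support in $\{\rho>0\}$. Testing (5) with it and applying Young's inequality gives
$$c\int\chi^2w^2v\,v_t+\frac12\int_{\{v>t\}}\chi^2w^2|\nabla v|^2
\le2\int w^2v_t^2|\nabla\chi|^2 .$$
The right side is bounded independently of $t$. Letting $t\to0$, we find that $\chi^2(v^2+|\nabla v|^2)$ is integrable on $\{\rho>0\}$. On that set,
$$\theta\le|\nabla u|\le w|\nabla v|+v|\nabla w|,$$
so $\chi^2\theta^2$ is integrable there too.

If $S$ is minimal, the same argument with $-\nu$ in place of $\nu$ applies on $\{\rho<0\}$. Also, $\theta=0$ almost everywhere on $\{\rho=0\}$. Thus, in both cases of hypothesis 3,
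$$g:=\chi^2\theta^2+|\nabla\chi|^2\in L^1(M), \tag{6}$$
where $g=0$ off $\operatorname{supp}\chi$.

**Step 3: finite volume.** Without changing $f$ near $K$, we may assume $f\in C_c^\infty(\mathbb R^{k+1})$. By (2), $df$ and $d\rho$ are linearly independent on $K$, so they cannot both vanish on a hyperplane. By compactness, after shrinking $W$ there is $b>0$ with
$$|\nabla f|^2+\theta^2\ge b\quad\text{on }X^{-1}(W). \tag{7}$$

By (1), there is a constant $C_1$ with $|\nabla f|\le C_1$ and $|\Delta f|\le C_1$ on all of $M$. Since $M$ is complete, the flow $\Phi_t$ of $\nabla f$ exists for all time. For $t\ge0$ its Jacobian is at least $e^{-C_1t}$, so
$$\int_Mg\circ\Phi_t\le e^{C_1t}\int_Mg. \tag{8}$$

Set $T=(1+\operatorname{osc}f)/b$ and $J(q)=\int_0^Tg(\Phi_t(q))\,dt$. Suppose $\chi(q)=1$. There are two cases.

*Case 1: $\chi(\Phi_t(q))\le\frac12$ for some $t\in[0,T]$.* Then $\frac12\le C_1\int_0^T|\nabla\chi|(\Phi_t(q))\,dt$. By Cauchy–Schwarz, $J(q)\ge1/(4C_1^2T)$.

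*Case 2: $\chi(\Phi_t(q))>\frac12$ for all $t\in[0,T]$.* Then (7) holds along this orbit segment. Since $\frac d{dt}f(\Phi_t(q))=|\nabla f|^2$, integration gives $bT\le\operatorname{osc}f+4J(q)$. So $J(q)\ge\frac14$.

Thus $J\ge c_1>0$ on $\{\chi=1\}$. By (6) and (8),
$$c_1\operatorname{vol}\{\chi=1\}\le\int_MJ\le Te^{C_1T}\int_Mg<\infty .\qquad ∎$$

### Proof of Theorem 2

(a) Properness gives $p\in\partial G$. Suppose $p\notin\Gamma_+$. Then $H\le0$ on a neighbourhood $S$ of $p$ in $\partial G$. Take $K=\{p\}$, and let $W$ be a small ball about $p$ as in Proposition 7.

Work in a conformal half-disc chart $z=x+iy$, $y\geq0$, centred at $\zeta$. Choose a smooth cutoff $\chi$ on $M\cup\partial M$ that equals $1$ near $\zeta$. Take its support compact and so small that $X(M\cap\operatorname{supp}\chi)\subset W$.

The Dirichlet integral of $\chi$ is finite by conformal invariance. Hypothesis 2 holds by properness, and $\rho>0$ on $M\cap\operatorname{supp}\chi$. Write the induced metric as $\lambda^2|dz|^2$. Proposition 7 gives, for small $\epsilon$,
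$$\int_{-\epsilon}^{\epsilon}\int_0^\epsilon\lambda^2\,dy\,dx<\infty .$$
Hence $\int_0^\epsilon\lambda(x+iy)\,dy<\infty$ for almost every $x$. This is a divergent path of finite length, contradicting completeness.

(b) Suppose the contrary. Each of the surfaces is a countable union of compact sets. By Baire's theorem, some open subarc is mapped into a single embedded minimal surface $S$.

Take $\zeta$ in this subarc and $K=\{X(\zeta)\}$. Choose $\chi$ as in (a), with support meeting $\partial M$ only in the subarc. The function $\rho\circ X$ is continuous on this support and vanishes on its intersection with $\partial M$, so hypothesis 2 holds. Since $S$ is minimal, Proposition 7 applies and gives the same contradiction. ∎

### Proof of Theorem 3

The set $K=L(X,E)$ is nonempty and compact. Suppose that it lies in a stable hypersurface $S$ as in the statement. By Lemma 6 it is admissible. Let $W$ be given by Proposition 7.

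Since $X(E)$ is bounded, $\operatorname{dist}(X(q),K)\to0$ as $q\in E$ diverges in $M$. The boundary of $E$ is compact. Hence there is a smooth $\chi:M\to[0,1]$, supported in $E\cap X^{-1}(W)$, that equals $1$ on $E$ outside a compact subset of $M$.

The gradient of $\chi$ has compact support, and all the hypotheses of Proposition 7 hold. Therefore $E$ has finite volume. But $E$ contains the unit balls about the tail of any divergent sequence of its points. This contradicts Lemma 5. ∎

## 5. Proof of Theorem 4

If $S$ is stable, Theorem 3 shows that no such disc exists. Assume from now on that $S$ is unstable.

The surface $S$ is smooth and is conformally a disc or a plane. Exhausting it by round discs, we find a conformal embedding $\psi$ of a neighbourhood of $\overline{\mathbb D}$ into $S$ such that $\psi(\mathbb D)$ is unstable. With $\nu$ the inner normal, put
$$\Psi(y,t)=\psi(y)+t\,\nu(\psi(y)).$$
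For small $\tau>0$, $\Psi$ maps $\mathbb D\times(0,\tau)$ diffeomorphically onto a bounded open set $\mathcal T\subset G$. We use $(y,t)$ as coordinates on $\mathcal T$ and call $t$ the *height*.

It suffices to construct a complete conformal minimal immersion $X:\mathbb D\to\mathcal T$ whose height tends to $0$ as $|z|\to1$. Such a map is proper in $G$, and $L(X)\subset\psi(\overline{\mathbb D})\subset S$.

### 5.1. Minimal discs close to $S$ with boundary on $S$

**Lemma 8.** *There are an open neighbourhood $\mathcal U$ of $\mathbb D\times\{0\}$ in $\mathbb D\times\mathbb R$ and a continuous map*
$$\Sigma=(Y,h):\mathcal U\times\overline{\mathbb D}\to\mathbb D\times\mathbb R$$
*with the following properties.*

*(a) $\Sigma(y,t,0)=(y,t)$, and $\Psi\circ\Sigma(y,t,\cdot)$ is a conformal minimal immersion of $\mathbb D$.*

*(b) $h(y,t,\xi)=0$ if $t=0$ or $|\xi|=1$, and $h(y,t,\xi)>0$ if $t>0$ and $|\xi|<1$.*

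*Proof.* For $y\in\mathbb D$ and $0<r<1$, put
$$m_{y,r}(z)=\frac{rz+y}{1+\bar y\,rz}.$$
Pull back $\Delta_S+|A|^2$ by $\psi\circ m_{y,r}$ and multiply by the conformal factor of the metric. The result is an operator on $\overline{\mathbb D}$ of the form
$$L_{y,r}=\Delta_0+V_{y,r},\qquad V_{y,r}(z)=r^2V_y(rz),$$
where $\Delta_0$ is the flat Laplacian and $V_y\geq0$ is smooth.

The first Dirichlet eigenvalue of $-\Delta_S-|A|^2$ on $\psi(m_{y,r}(\mathbb D))$ is continuous and strictly decreasing in $r$. It is positive for small $r$ and negative for $r$ near $1$. So it vanishes at a unique $r=r(y)$. The Dirichlet kernel of $L_{y,r(y)}$ is spanned by a function $\phi_y$ that is positive in $\mathbb D$, normalized by $\phi_y(0)=1$. By Hopf's lemma, its outer normal derivative satisfies $\partial_n\phi_y<0$ on $\mathbb T$.

Let $Z=z_1\partial_1+z_2\partial_2$ be the Euler field. At $r=r(y)$,
$$L_{y,r}(Z\phi_y)=-(2V_{y,r}+ZV_{y,r})\phi_y=-r(\partial_rV_{y,r})\phi_y .$$
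Green's formula therefore gives
$$r\int_{\mathbb D}(\partial_rV_{y,r})\phi_y^2=\int_{\mathbb T}(\partial_n\phi_y)^2>0. \tag{9}$$

Fix $\alpha\in(0,1)$, and let $C_0^{2,\alpha}$ be the space of functions in $C^{2,\alpha}(\overline{\mathbb D})$ that vanish on $\mathbb T$. For $v\in C_0^{2,\alpha}$ and small $t$, consider the normal graph
$$z\longmapsto\Psi(m_{y,r}(z),\,t\,v(z)). \tag{10}$$
Its mean curvature, multiplied by the conformal factor above, is a smooth $C^{\alpha}$-valued function of $(y,t,r,v)$. It vanishes at $t=0$, where its $t$-derivative is $L_{y,r}v$. So it equals $t\,P(y,t,r,v)$, with $P$ smooth and $P(y,0,r,v)=L_{y,r}v$.

We solve the equations
$$P(y,t,r,v)=0,\qquad v(0)=1$$
for $(r,v)$. At $t=0$ we have the solution $(r(y),\phi_y)$. The derivative with respect to $(r,v)$ there is
$$(\dot r,\dot v)\longmapsto\big(L_{y,r}\dot v+\dot r(\partial_rV_{y,r})\phi_y,\ \dot v(0)\big).$$
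The operator $L_{y,r}:C_0^{2,\alpha}\to C^\alpha$ has kernel $\mathbb R\phi_y$ and range $\phi_y^\perp$. By (9) and $\phi_y(0)=1$, the displayed derivative is an isomorphism.

The implicit function theorem gives a smooth solution on a product neighbourhood $U\times(-\epsilon,\epsilon)$ of each point $(y_0,0)$. Shrink this neighbourhood so that the derivative stays invertible and $v>0$ in $\mathbb D$. The latter is possible because $v$ is $C^1$-close to $\phi_{y_0}$.

At $t=0$, positivity forces $(r,v)=(r(y),\phi_y)$. So any two local solutions agree at $t=0$. For fixed $y$, the set of $t$ where they agree is open and closed in their common interval. They therefore patch together on an open neighbourhood $\mathcal U$ of $\mathbb D\times\{0\}$.

The resulting graphs (10) are minimal, and their induced metrics depend continuously on $(y,t)$, uniformly on $\overline{\mathbb D}$. By the Riemann mapping theorem for variable metrics [AB], there is a unique orientation-preserving homeomorphism $\gamma_{y,t}$ of $\overline{\mathbb D}$ that fixes $0$ and $1$ and is conformal in $\mathbb D$ from the induced metric to the flat one. It depends continuously on $(y,t)$ in the uniform topology, and hence so does its inverse. Set
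$$\Sigma(y,t,\xi)=(m_{y,r}(z),\,t\,v(z)),\qquad z=\gamma_{y,t}^{-1}(\xi).$$
Properties (a) and (b) follow. ∎

### 5.2. Two approximation results

By a *closed disc* we mean a conformal minimal immersion $F:\overline{\mathbb D}\to\mathbb R^3$ of class $C^1$. We write $\operatorname{dist}_F$ for its intrinsic distance.

> **(C)** Every closed disc is a uniform limit on $\overline{\mathbb D}$ of closed discs $F'$ with $\operatorname{dist}_{F'}(0,\mathbb T)$ arbitrarily large.

Indeed, [ADFL1, Theorem 1.1] gives uniform approximation by continuous maps that are complete conformal minimal immersions on $\mathbb D$. Precompose these with $z\mapsto rz$ for $r<1$ close to $1$.

> **(R)** Let $F$ be a closed disc, $I\subsetneq\mathbb T$ a closed arc, and $s:\mathbb T\to[0,1)$ a continuous function supported in $I$. Let $\sigma:\mathbb T\times\mathbb D\to\mathbb R^3$ be continuous, with each $\sigma(\zeta,\cdot)$ a conformal minimal immersion and $\sigma(\zeta,0)=F(\zeta)$. Put $\varkappa(\zeta,\xi)=\sigma(\zeta,s(\zeta)\xi)$. Given $\epsilon>0$ and $R\in(0,1)$, there are $R'\in[R,1)$ and a closed disc $F'$ such that:
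>
> - $\operatorname{dist}(F'(\zeta),\varkappa(\zeta,\mathbb T))<\epsilon$ for $\zeta\in\mathbb T$;
> - $\operatorname{dist}(F'(r\zeta),\varkappa(\zeta,\overline{\mathbb D}))<\epsilon$ for $\zeta\in\mathbb T$ and $R'\le r\le1$;
> - $|F'-F|<\epsilon$ on $\{|z|\le R'\}$.

This is the real part of [ADFL1, Lemma 3.1]. That lemma is stated for holomorphic null discs in $\mathbb C^3$, with an attached family of class $C^1$ on $I\times\overline{\mathbb D}$. The continuous case reduces to it as follows.

Since $\max s<1$, we may rescale $\xi$ and $s$ so that the family is defined on a fixed neighbourhood of $\overline{\mathbb D}$. By harmonicity, $2\partial_\xi\sigma$ is jointly continuous. On the simply connected set $I\times\overline{\mathbb D}$ it lifts through the double covering
$$(a,b)\mapsto(a^2-b^2,\ 2ab,\ -i(a^2+b^2))$$
of the punctured null quadric by $\mathbb C^2\setminus\{0\}$. Mollify the lift in $\zeta$, project back, and integrate in $\xi$ from $0$. This gives a $C^1$ family of immersed null discs whose real parts approximate $\sigma(\zeta,\cdot)-F(\zeta)$ uniformly.

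### 5.3. The inductive step

Choose concentric open discs $D_1\Subset D_2\Subset\cdots$ exhausting $\mathbb D$ such that
$$Y(\overline{D_j}\times\{0\}\times\overline{\mathbb D})\subset D_{j+1}.$$
By Lemma 8 and compactness, there are numbers $\tau>\delta_0>\delta_1>\cdots$ tending to $0$ such that, for $j\ge1$, we have $\overline{D_j}\times[0,\delta_j]\subset\mathcal U$ and
$$\Sigma\big(\overline{D_j}\times(0,\delta_j]\times\mathbb D\big)\subset D_{j+1}\times(0,\delta_{j-1}). \tag{11}$$

Call a closed disc $F:\overline{\mathbb D}\to\mathcal T$ *$j$-good* if

- $F(\mathbb T)\subset D_j\times(0,\delta_j)$, and
- some point of $F(\mathbb T)$ has height less than $\delta_{j+2}$.

This condition is open in the uniform topology. The second requirement allows us to apply (R) on a proper arc.

**Lemma 9.** *Let $F$ be $j$-good, with height less than $\delta_j$ on $\{R\le|z|\le1\}$, where $0<R<1$. For every $\epsilon>0$ there is a $(j+1)$-good disc $F'$ such that:*

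- *$|F'-F|<\epsilon$ on $\{|z|\le R\}$;*
- *$F'$ has height less than $\delta_{j-1}$ on $\{R\le|z|\le1\}$;*
- *$\operatorname{dist}_{F'}(0,\mathbb T)>j$.*

*Proof.* Put $\sigma(\zeta,\xi)=\Sigma(F(\zeta),\xi)$, regarded as a point of $\mathbb R^3$ via $\Psi$. By Lemma 8(b) and uniform continuity, there is $s_0\in(0,1)$ such that $\sigma(\zeta,\xi)$ has height less than $\delta_{j+3}$ whenever $\zeta\in\mathbb T$ and $|\xi|=s_0$.

Choose a short open arc $J\subset\mathbb T$ on which $F$ has height less than $\delta_{j+2}$. Choose a continuous $s:\mathbb T\to[0,s_0]$ that equals $s_0$ off $J$ and vanishes on a subarc of $J$. Define $\varkappa$ as in (R). Then:

- By (11), $\varkappa(\mathbb T\times\overline{\mathbb D})$ is a compact subset of $D_{j+1}\times(0,\delta_{j-1})$.
- For $\zeta\in J$, the whole disc $\varkappa(\zeta,\overline{\mathbb D})$ has height less than $\delta_{j+1}$, by (11) with index $j+2$.
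- For $\zeta\notin J$, the curve $\varkappa(\zeta,\mathbb T)$ has height less than $\delta_{j+3}$.

In particular, $\varkappa(\mathbb T\times\mathbb T)$ is a compact subset of $D_{j+1}\times(0,\delta_{j+1})$. Applying (R) with a sufficiently small error gives a $(j+1)$-good disc with the first two required properties. These conditions are open in the uniform topology, so (C) provides the third as well. ∎

### 5.4. Passing to the limit

Let $F_1$ be a small flat disc in $D_1\times(0,\delta_3)$, and put $R_0=0$. Suppose we have a $j$-good disc $F_j$ with $\operatorname{dist}_{F_j}(0,\mathbb T)>j-1$. If $j\ge2$, suppose also that its height is less than $\delta_{j-2}$ on $\{R_{j-1}\le|z|\le1\}$.

Choose radii
$$\max(R_{j-1},1-1/j)<r_j<R_j<1$$
so that $\operatorname{dist}_{F_j}(0,\{|z|=r_j\})>j-1$ and $F_j$ has height less than $\delta_j$ on $\{R_j\le|z|\le1\}$.

By compactness and interior derivative estimates, there is $\eta_j>0$ such that every harmonic map $X:\mathbb D\to\mathbb R^3$ with $|X-F_j|\le\eta_j$ on $\{|z|\le R_j\}$ satisfies:

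1. $X(\{|z|\le R_j\})\subset\mathcal T$;
2. $|dX(e)|\ge\frac12|dF_j(e)|$ for all tangent vectors $e$ at points of $\{|z|\le r_j\}$;
3. if $j\ge2$, the height of $X$ is less than $\delta_{j-2}$ on $\{R_{j-1}\le|z|\le R_j\}$.

Obtain $F_{j+1}$ from Lemma 9 with $R=R_j$ and $\epsilon=2^{-j}\min_{i\le j}\eta_i$. This continues the induction.

The sequence $F_j$ converges locally uniformly to a weakly conformal harmonic map $X$ that satisfies 1–3 for every $j$. By 1, $X(\mathbb D)\subset\mathcal T$. By 2, $X$ is an immersion and
$$\operatorname{dist}_X(0,\{|z|=r_j\})\ge(j-1)/2,$$
so $X$ is complete. By 3, its height tends to $0$ as $|z|\to1$. This proves Theorem 4. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

[AB] L. Ahlfors, L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960).

[ADFL1] A. Alarcón, B. Drinovec Drnovšek, F. Forstnerič, F. J. López, *Every bordered Riemann surface is a complete conformal minimal surface bounded by Jordan curves*, Proc. London Math. Soc. 111 (2015); arXiv:1503.00775.

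[ADFL2] A. Alarcón, B. Drinovec Drnovšek, F. Forstnerič, F. J. López, *Minimal surfaces in minimally convex domains*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1510.04006.

[AN] A. Alarcón, N. Nadirashvili, *Limit sets for complete minimal immersions*, Math. Z. 258 (2008); arXiv:math/0612149.

[CSZ] H.-D. Cao, Y. Shen, S. Zhu, *The structure of stable minimal hypersurfaces in $\mathbb R^{n+1}$*, Math. Res. Lett. 4 (1997); arXiv:dg-ga/9709001.

[Ch] E. M. Chirka, *Regularity of the boundaries of analytic sets*, Mat. Sb. 117 (1982).

[CR] M. Crandall, P. Rabinowitz, *Bifurcation from simple eigenvalues*, J. Funct. Anal. 8 (1971).

[FS] D. Fischer-Colbrie, R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

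[MMe] F. Martín, W. H. Meeks III, *Calabi–Yau domains in three manifolds*, Amer. J. Math. 134 (2012); arXiv:0906.4638.

[MMN] F. Martín, W. H. Meeks III, N. Nadirashvili, *Bounded domains which are universal for minimal surfaces*, Amer. J. Math. 129 (2007); arXiv:math/0504324.

[MM] F. Martín, S. Morales, *Complete proper minimal surfaces in convex bodies of $\mathbb R^3$, II. The behavior of the limit set*, Comment. Math. Helv. 81 (2006); arXiv:math/0505501.

[W] B. White, *Controlling area blow-up in minimal or bounded mean curvature varieties*, J. Differential Geom. 102 (2016); arXiv:1207.3448.
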